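\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lp}{\mathrm{LP}}
\newcommand{\lpon}{\mathsf{LP}_{\mathrm{on}}}
\newcommand{\poly}{\mathsf{poly}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Example}[Theorem]{Example}

\title{A Short Proof of the Submodular Philosopher Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online combinatorial allocation, items are handed out irrevocably to a sequence of agents whose valuations come from known distributions. Sun, Tang, and Wang (SODA 2026) proved that for submodular agents, a polynomial-time algorithm with demand oracles obtains a $0.5+10^{-16}$ fraction of the online configuration LP, and hence of the optimal online algorithm. Their proof combines two algorithms through a structure theorem for nearly tight prophet inequality instances.

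We give a short, elementary proof of this theorem, with ratio $0.503$. It uses one rounding algorithm, which never looks at the values, and one charging lemma for submodular functions. The guarantee holds separately for every agent and every type. We also shorten the proof of their $0.5$ integrality gap for XOS agents.
\end{abstract}

\section{Introduction}

We consider the problem of allocating $m$ indivisible items to $T$ agents who arrive in a known order. Agent $t$ has a valuation $v_t:2^{[m]}\to\R_{\ge0}$, drawn from a known distribution independently of the other agents. The algorithm learns $v_t$ when she arrives, and must at once give her a set $Z_t$ of items that are still unallocated. Its reward is $\sum_t v_t(Z_t)$.

A \emph{prophet inequality} compares the expected reward with that of the best allocation in hindsight. The best possible ratio is $0.5$ for a single item~\cite{KS78}, and it remains $0.5$ for XOS valuations~\cite{FGL15}.

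A \emph{philosopher inequality} instead compares a polynomial-time algorithm with the best online algorithm, and here $0.5$ can be beaten. This was shown for unit-demand agents by Papadimitriou, Pollner, Saberi, and Wajc~\cite{PPSW24}, and for $k$-demand agents by Braun, Kesselheim, Pollner, and Saberi~\cite{BKPS24}. Sun, Tang, and Wang~\cite{STW26} introduced the online configuration LP and used it to obtain the ratio $0.5+10^{-16}$ for all submodular agents. To our knowledge, theirs is the only previous proof at this level of generality.

\subsection{Our Results}

We reprove the main theorem of~\cite{STW26} in the same model and against the same benchmark, with a better constant.

\begin{Theorem*}[Informal Theorem~\ref{thm:main}]
Given demand oracles for submodular agents, one can obtain $0.503$ times the value of the online configuration LP in polynomial time.
\end{Theorem*}

The proof is contained in Sections~\ref{sec:main} and~\ref{sec:charge}. The only outside tool is the ellipsoid method, which is used to solve the LP. The constants are chosen for easy checking and are not optimized.

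We also give a brief proof of the companion result of~\cite{STW26}, which shows that the theorem does not extend to XOS valuations.

\begin{Theorem*}[Informal Theorem~\ref{thm:xos}]
With XOS agents, no online algorithm is guaranteed a fraction of the online configuration LP that is a constant above $0.5$.
\end{Theorem*}

\subsection{Our Techniques}

\paragraph{Favoring early requests.}
Each agent samples a bundle from the LP solution and requests its items. Standard online contention resolution~\cite{Ala14,FSZ16,EFGT20} grants each request with probability $1/2$. Call a request \emph{late} if the LP has already spent all but a $\delta$ fraction of the item, and \emph{early} otherwise. The same method can grant early requests with probability $1/2+\Theta(\delta)$ and late ones with probability $1/2-\Theta(\delta)$. What remains is to make up the deficit on late requests.

\paragraph{A small reserve that proposes often.}
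We put each item in a reserve with probability $q$. A reserved item ignores all requests. Instead it \emph{proposes} itself to late agents, independently of the other items, at $\Theta(1/\delta)$ times the rate at which they would request it. The online constraint of the LP makes this rate a valid probability. Late requests have total mass at most $\delta$, so a proposing item is still available with probability about $3/4$. Proposals therefore bring a surplus of order $q/\delta$, and a reserve of size $q=\Theta(\delta^2)$ covers the deficit. This costs less than the $\Theta(\delta)$ gained on early requests.

\paragraph{Charging the deficit to the proposals.}
Surplus and deficit can be compared one item at a time. Since proposals are independent, an item's expected marginal value when it proposes is at least its expected marginal value when it is requested and added after all the proposals. This is the content of Lemma~\ref{lem:charge}, the only place where submodularity is used.

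\paragraph{Comparison with earlier proofs.}
The proof in~\cite{STW26} first tests whether per-item optimal stopping already beats $0.5$. If not, it applies the free-deterministic decomposition of~\cite{STW25} and splits the free values into early and late ones. It then randomizes between optimal stopping and a second algorithm, half-double sampling, each with its own analysis.

From~\cite{STW26} we keep the LP, the idea of setting aside a random set of items for late agents, and the idea of valuing the other items conditionally on those. The early/late split, with a second chance for late pairs, goes back to~\cite{PPSW24,BKPS24}. Independent proposals were used for matching by Braverman, Derakhshan, and Molina Lovett~\cite{BDL22}. Our contribution is to use boosted proposals from a small reserve in place of a second sampled bundle, together with the charging lemma. This removes the need for the decomposition, the stopping problems, and the case analysis over instances.

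\paragraph{Roadmap.}
Section~\ref{sec:prelim} sets up the LP. Section~\ref{sec:main} gives the algorithm and derives the main theorem from the charging lemma, which is proved in Section~\ref{sec:charge}. Section~\ref{sec:xos} treats XOS agents.

\subsection{Further Related Works}

\paragraph{Online Optimum Benchmark.}
The online constraint originates in~\cite{PPSW24,TT22}. Better ratios than ours are known for matching~\cite{BDL22,BDPSW25} and for $k$-demand agents~\cite{BKPS24}. For divisible items with concave DR-submodular valuations, Oliveira, Singh, and Singla~\cite{OSS26} obtain $2/3$.

\paragraph{Submodular Rounding.}
Our charging lemma compares a correlated random set with a product distribution, in the spirit of the correlation gap~\cite{CCPV07,ADSY12}. In the offline problem, Feige and Vondr\'ak~\cite{FV10} used additional samples from the configuration LP to get a better ratio for submodular agents than is possible for XOS agents.

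\section{Preliminaries}\label{sec:prelim}

\subsection{Valuation Functions}

Agent $t$ has \emph{type} $k\in[K]$ with probability $p_{t,k}$, in which case her valuation is $v_{t,k}$. Types of probability zero are discarded. All valuations are nonnegative and monotone. Write $v(i\mid S)=v(S\cup\{i\})-v(S)$. A valuation $v$ is \emph{submodular} if $v(i\mid S)\ge v(i\mid S')$ whenever $S\subseteq S'$. It is \emph{XOS} if it is a maximum of nonnegative additive functions.

Given prices $\pi\in\R^m_{\ge0}$, a \emph{demand oracle} for $v$ returns a set $S$ maximizing $v(S)-\sum_{i\in S}\pi_i$. As usual we may also query the value $v(S)$, which can be simulated by demand queries~\cite{BN09}. Running times suppress a polynomial dependence on the bit length of the numbers.

\subsection{Online Configuration LP}

The variable $x_{t,k,S}$ stands for the probability that agent $t$ has type $k$ and receives $S$. We use the abbreviations
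\[
a_{t,k,i}:=\frac1{p_{t,k}}\sum_{S\ni i}x_{t,k,S},\qquad
a_{t,i}:=\sum_k p_{t,k}\,a_{t,k,i},\qquad
y_{t,i}:=\sum_{s<t}a_{s,i}.
\]
The online configuration LP of~\cite{STW26}, denoted $\lpon$, maximizes $\lp(x):=\sum_{t,k,S}v_{t,k}(S)\,x_{t,k,S}$ over $x\ge0$ subject to
\begin{align}
\textstyle\sum_t a_{t,i}&\le1 &&\text{for all } i,\label{eq:supply}\\
\textstyle\sum_S x_{t,k,S}&\le p_{t,k} &&\text{for all } t,k,\label{eq:type}\\
a_{t,k,i}&\le1-y_{t,i} &&\text{for all } t,k,i.\label{eq:online}
\end{align}
The allocation probabilities of any online algorithm are feasible. In particular, the \emph{online constraint}~\eqref{eq:online} holds because item $i$ survives until step $t$ with probability $1-y_{t,i}$, independently of the type of agent $t$. Hence $\lpon$ bounds the online optimum from above.

The next lemma is routine. It appears in~\cite{STW26}, and we include a proof in Appendix~\ref{sec:app}.

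\begin{Lemma}\label{lem:solve}
With demand oracles, an optimal solution $x^*$ of $\lpon$ with polynomial support can be computed in $\poly(T,m,K)$ time.
\end{Lemma}

By adding mass to $S=\varnothing$, we may assume that~\eqref{eq:type} is tight. Then $\mu_{t,k}(S):=x^*_{t,k,S}/p_{t,k}$ is a distribution over bundles, under which item $i$ appears with probability $a_{t,k,i}$. Throughout Section~\ref{sec:main}, the quantities $a$ and $y$ refer to $x^*$.

\section{Submodular Philosopher Inequality}\label{sec:main}

\begin{Theorem}\label{thm:main}
For submodular agents with demand oracles, Algorithm~\ref{alg} runs in $\poly(T,m,K)$ time, and for every $t$ and $k$ it satisfies
\begin{equation}\label{eq:goal}
\E\big[v_t(Z_t)\mid \text{agent $t$ has type $k$}\big]\ \ge\ 0.503\cdot\E_{A\sim\mu_{t,k}}\big[v_{t,k}(A)\big].
\end{equation}
Consequently, its expected reward is at least $0.503\cdot\lp(x^*)$.
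\end{Theorem}

\subsection{The Rounding Algorithm}

Call a pair $(t,i)$ \emph{early} if $y_{t,i}\le0.96$, and \emph{late} otherwise. Define
\[
\gamma_{t,i}:=\begin{cases}0.51&\text{if $(t,i)$ is early,}\\ 0.49&\text{if $(t,i)$ is late,}\end{cases}
\qquad\qquad
f_{t,i}:=1-\sum_{s<t}\gamma_{s,i}\,a_{s,i}.
\]
Let $R_t$ be the set of items that are unallocated when agent $t$ arrives. In the algorithm below, every item makes its random choices with its own independent coins. It does so \emph{whether or not it has already been allocated}.

\begin{algorithm}[ht]
\caption{\textsc{Rounding with a reserve}}\label{alg}
\begin{algorithmic}[1]
\State Compute $x^*$. Each item joins the \emph{reserve} $Q$ with probability $1/75$.
\For{$t=1,\dots,T$}
\State Observe the type $k$ of agent $t$, and sample her \emph{request} $A_t\sim\mu_{t,k}$.
\State Each item $i\notin Q$ joins the set $O_t$ of \emph{open} items with probability $\gamma_{t,i}/f_{t,i}$.
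\State Each item $i\in Q$ with $(t,i)$ late joins the set $P_t$ of \emph{proposals} with probability $6a_{t,k,i}$.
\State Allocate $Z_t:=R_t\cap\big((A_t\cap O_t)\cup P_t\big)$ to agent $t$.
\EndFor
\end{algorithmic}
\end{algorithm}

Both probabilities in the loop are valid. We have $f_{t,i}\ge1-0.51\,y_{t,i}$, which is at least $0.5104$ for early pairs and at least $0.49$ for all pairs, so $0<\gamma_{t,i}\le f_{t,i}$. For late pairs, \eqref{eq:online} gives $6a_{t,k,i}\le0.24$. No item is allocated twice, since $Z_t\subseteq R_t$, and the running time is polynomial by Lemma~\ref{lem:solve}.

\begin{Lemma}\label{lem:avail}
For all $t$ and $i$, we have $\pr[i\in R_t\mid i\notin Q]=f_{t,i}$ and $\pr[i\in R_t\mid i\in Q]\ge0.76$.
\end{Lemma}

\begin{proof}
Condition on $i\notin Q$ and induct on $t$, starting from $f_{1,i}=1$. The events $i\in R_t$, $i\in A_t$, and $i\in O_t$ are independent. So $i$ is allocated at step $t$ with probability $f_{t,i}\cdot a_{t,i}\cdot\gamma_{t,i}/f_{t,i}=f_{t,i}-f_{t+1,i}$, as required.

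Now condition on $i\in Q$, so that $i$ can be allocated only by proposing. The steps $s$ for which $(s,i)$ is late form a suffix of $[T]$, and by~\eqref{eq:supply} their masses $a_{s,i}$ sum to at most $0.04$. At such a step $i$ proposes with probability $6a_{s,i}$. By the union bound, it ever proposes with probability at most $0.24$.
\end{proof}

\subsection{Charging Lemma and Proof of Theorem~\ref{thm:main}}

The following lemma concerns a single agent, with request $A$, proposals $P$, and received set $Z$. It says that a surplus $\sigma$ on proposals can pay for deficits $d_i$ on requests. The items of $Z$ may be arbitrarily correlated.

\begin{Lemma}\label{lem:charge}
Let $v$ be nonnegative, monotone, and submodular, let $c\in[0,1]$, and let $\sigma,d_1,\dots,d_m\ge0$. Let $A,P,Z$ be random subsets of $[m]$ such that $A,\one[1\in P],\dots,\one[m\in P]$ are mutually independent. Suppose that for every item $i$:
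\begin{enumerate}
\item[(a)] $\pr[i\in Z\mid A,P]\ge c+\sigma$ whenever $i\in P$;
\item[(b)] $\pr[i\in Z\mid A,P]\ge c-d_i$ whenever $i\in A\setminus P$;
\item[(c)] $\sigma\cdot\pr[i\in P]\ge d_i\cdot\pr[i\in A]$.
\end{enumerate}
Then $\E[v(Z)]\ge c\cdot\E[v(A)]$.
\end{Lemma}

We prove the lemma in Section~\ref{sec:charge}. The theorem follows by checking its hypotheses.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $t$ and $k$, and condition throughout on agent $t$ having type $k$. This does not affect the distribution of $(Q,R_t)$. We apply Lemma~\ref{lem:charge} to $v_{t,k}$ and $(A,P,Z)=(A_t,P_t,Z_t)$, with
\[
c=0.503,\qquad \sigma=0.25,\qquad
d_i=\begin{cases}0&\text{if $(t,i)$ is early,}\\ 0.02&\text{if $(t,i)$ is late.}\end{cases}
\]

Whether $i\in P_t$ depends only on the coins of item $i$, so the independence hypothesis holds. Moreover, the membership of $i$ in each of $R_t$, $O_t$, and $P_t$ is determined by the coins of $i$ and by the types and requests of earlier agents. These are jointly independent of $(A_t,P_t\setminus\{i\})$. So for the events $i\in R_t$ and $i\in R_t\cap O_t$, conditioning on $(A_t,P_t)$ is the same as conditioning on whether $i\in P_t$.

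\emph{Condition (a).} An item $i\in P_t$ is received if $i\in R_t$. The event $i\in P_t$ says that $i\in Q$ and that a fresh coin came up heads. Hence, by Lemma~\ref{lem:avail},
\[
\pr[i\in R_t\mid i\in P_t]=\pr[i\in R_t\mid i\in Q]\ge0.76\ge c+\sigma.
\]

\emph{Condition (b).} An item $i\in A_t\setminus P_t$ is received if $i\in R_t\cap O_t$. That event implies $i\notin P_t$, so by Lemma~\ref{lem:avail},
\[
\pr[i\in R_t\cap O_t\mid i\notin P_t]\ \ge\ \pr[i\in R_t\cap O_t]
=\frac{74}{75}\cdot f_{t,i}\cdot\frac{\gamma_{t,i}}{f_{t,i}}=\frac{74}{75}\,\gamma_{t,i}.
\]
This equals $0.5032$ for early pairs and exceeds $0.483$ for late pairs. In both cases it is at least $c-d_i$.

\emph{Condition (c).} For early pairs both sides are zero. For late pairs,
\[
\sigma\cdot\pr[i\in P_t]=\frac14\cdot\frac{6a_{t,k,i}}{75}=0.02\,a_{t,k,i}=d_i\cdot\pr[i\in A_t].
\]

Lemma~\ref{lem:charge} now gives~\eqref{eq:goal}. Multiplying by $p_{t,k}$ and summing over $t$ and $k$ gives the bound on the expected reward.
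\end{proof}

\section{Charging Argument: Proof of Lemma~\ref{lem:charge}}\label{sec:charge}

\begin{proof}
Fix $A$ and $P$. List the items of $P$ in increasing order, followed by those of $A\setminus P$ in increasing order. Let $w_i\ge0$ be the marginal value of $i$ with respect to the items listed before it. Then
\[
v(A)\le v(P\cup A)=v(\varnothing)+\sum_{i\in P\cup A}w_i
\qquad\text{and}\qquad
v(Z)\ge v(\varnothing)+\sum_{i\in P\cup A}w_i\cdot\one[i\in Z].
\]
For the second inequality, add the items of $Z\cap(P\cup A)$ in list order; by submodularity, each item $i$ adds at least $w_i$. Using (a), (b), and $(1-c)\,v(\varnothing)\ge0$, we get
\[
\E[v(Z)\mid A,P]-c\,v(A)\ \ge\ \sigma\sum_{i\in P}w_i-\sum_{i\in A\setminus P}d_i\,w_i.
\]

For every item $i$, let $g_i:=v(i\mid P\cap[i-1])\ge0$. If $i\in P$, then $w_i=g_i$. If $i\in A\setminus P$, then $i$ is listed after all of $P$, so $w_i\le g_i$ by submodularity. Therefore
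\[
\E[v(Z)\mid A,P]-c\,v(A)\ \ge\ \sum_{i\in[m]}g_i\cdot\big(\sigma\,\one[i\in P]-d_i\,\one[i\in A]\big).
\]
Finally, $g_i$ is a function of $P\cap[i-1]$, so it is independent of the factor that multiplies it. Taking expectations and using (c),
\[
\E[v(Z)]-c\,\E[v(A)]\ \ge\ \sum_{i\in[m]}\E[g_i]\cdot\big(\sigma\,\pr[i\in P]-d_i\,\pr[i\in A]\big)\ \ge\ 0.\qedhere
\]
\end{proof}

\section{A Hard Instance for XOS Agents}\label{sec:xos}

This section is independent of Theorem~\ref{thm:main}. The instance is that of~\cite{STW26}, with independent colors in place of a balanced partition, so that a variance computation can replace their concentration inequality.

\begin{Theorem}[\cite{STW26}]\label{thm:xos}
For every $\eta>0$, there is an instance with XOS agents on which every online algorithm has expected reward less than $(0.5+\eta)\cdot\lp(x^*)$.
\end{Theorem}

\begin{Example}\label{ex:xos}
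Let $n\ge2$, $m=n^4$, and $T=m+1$. Agent $t\le m$ has valuation $\one[t\in S]$ with probability $1-1/n$, and the zero valuation otherwise. The type of agent $T$ is a uniformly random coloring of the items with $n$ colors. If $U_1,\dots,U_n$ are the color classes, her valuation is the XOS function $v_T(S)=n\cdot\max_j|S\cap U_j|$.
\end{Example}

\begin{proof}[Proof of Theorem~\ref{thm:xos}]
In Example~\ref{ex:xos}, consider the LP solution that assigns $\{t\}$ to agent $t\le m$ whenever her valuation is nonzero, and assigns a uniformly random color class to agent $T$. It is feasible, since $a_{T,k,i}=1/n=1-y_{T,i}$ and only agent $i$ uses item $i$ before step $T$. Its value is $m(1-1/n)+m$.

Now let an online algorithm leave the set $R$ for agent $T$. The earlier agents have earned at most $m-|R|$, and the coloring is independent of $R$. Given $R$, each $N_j:=|R\cap U_j|$ has mean $|R|/n$ and variance at most $|R|/n$. By Jensen's inequality,
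\[
\E\Big[\max_jN_j\Big]\le\frac{|R|}n+\E\bigg[\Big(\sum_j\big(N_j-|R|/n\big)^2\Big)^{1/2}\bigg]\le\frac{|R|}{n}+\sqrt m.
\]
So the expected reward is at most $m+n\sqrt m=m(1+1/n)$. The ratio to $\lp(x^*)$ is at most $(n+1)/(2n-1)$, which tends to $0.5$.
\end{proof}

\begin{thebibliography}{BDPSW25}
\small

\bibitem[ADSY12]{ADSY12}
S.~Agrawal, Y.~Ding, A.~Saberi, and Y.~Ye.
Price of correlations in stochastic optimization.
\emph{Operations Research}, 60(1), 2012.

\bibitem[Ala14]{Ala14}
S.~Alaei.
Bayesian combinatorial auctions: Expanding single buyer mechanisms to many buyers.
\emph{SIAM Journal on Computing}, 43(2), 2014.

\bibitem[BDL22]{BDL22}
M.~Braverman, M.~Derakhshan, and A.~Molina Lovett.
Max-weight online stochastic matching: Improved approximations against the online benchmark.
In \emph{EC}, 2022.

\bibitem[BDPSW25]{BDPSW25}
M.~Braverman, M.~Derakhshan, T.~Pollner, A.~Saberi, and D.~Wajc.
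New philosopher inequalities for online Bayesian matching, via pivotal sampling.
In \emph{SODA}, 2025.

\bibitem[BKPS24]{BKPS24}
A.~Braun, T.~Kesselheim, T.~Pollner, and A.~Saberi.
Approximating optimum online for capacitated resource allocation.
In \emph{EC}, 2024. arXiv:2406.07757.

\bibitem[BN09]{BN09}
L.~Blumrosen and N.~Nisan.
On the computational power of demand queries.
\emph{SIAM Journal on Computing}, 39(4), 2009.

\bibitem[CCPV07]{CCPV07}
G.~Calinescu, C.~Chekuri, M.~P\'al, and J.~Vondr\'ak.
Maximizing a submodular set function subject to a matroid constraint.
In \emph{IPCO}, 2007.

\bibitem[EFGT20]{EFGT20}
T.~Ezra, M.~Feldman, N.~Gravin, and Z.~G. Tang.
Online stochastic max-weight matching: Prophet inequality for vertex and edge arrival models.
In \emph{EC}, 2020.

\bibitem[FGL15]{FGL15}
M.~Feldman, N.~Gravin, and B.~Lucier.
Combinatorial auctions via posted prices.
In \emph{SODA}, 2015.

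\bibitem[FSZ16]{FSZ16}
M.~Feldman, O.~Svensson, and R.~Zenklusen.
Online contention resolution schemes.
In \emph{SODA}, 2016.

\bibitem[FV10]{FV10}
U.~Feige and J.~Vondr\'ak.
The submodular welfare problem with demand queries.
\emph{Theory of Computing}, 6, 2010.

\bibitem[GLS88]{GLS88}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
\emph{Geometric Algorithms and Combinatorial Optimization}.
Springer, 1988.

\bibitem[KS78]{KS78}
U.~Krengel and L.~Sucheston.
On semiamarts, amarts, and processes with finite value.
In \emph{Probability on Banach Spaces}, 1978.

\bibitem[OSS26]{OSS26}
T.~Oliveira, M.~Singh, and S.~Singla.
Philosopher and prophet inequalities for divisible items.
arXiv:2607.11742, 2026.

\bibitem[PPSW24]{PPSW24}
C.~Papadimitriou, T.~Pollner, A.~Saberi, and D.~Wajc.
Online stochastic max-weight bipartite matching: Beyond prophet inequalities.
\emph{Mathematics of Operations Research}, 2024. arXiv:2102.10261.

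\bibitem[STW25]{STW25}
E.~Sun, Z.~G. Tang, and Y.~Wang.
Online stochastic matching with unknown arrival order: Beating $0.5$ against the online optimum.
In \emph{STOC}, 2025. arXiv:2503.19456.

\bibitem[STW26]{STW26}
E.~Sun, Z.~G. Tang, and Y.~Wang.
Combinatorial philosopher inequalities.
In \emph{SODA}, 2026. arXiv:2510.10039.

\bibitem[TT22]{TT22}
A.~Torrico and A.~Toriello.
Dynamic relaxations for online bipartite matching.
\emph{INFORMS Journal on Computing}, 2022.

\end{thebibliography}

\appendix

\section{Omitted Proof in Section~\ref{sec:prelim}}\label{sec:app}

We use the following form of the ellipsoid method~\cite[Chapter~6]{GLS88}. Suppose that a linear program has a finite optimum, polynomially many variables, constraints of polynomial bit length, and a polynomial-time separation oracle. Then an optimal solution of its dual, with polynomial support, can be found in polynomial time.

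\begin{proof}[Proof of Lemma~\ref{lem:solve}]
The program $\lpon$ is feasible and bounded. Multiply~\eqref{eq:online} by $p_{t,k}$, and attach nonnegative multipliers $\alpha_i$, $u_{t,k}$, and $\beta_{t,k,i}$ to \eqref{eq:supply}, \eqref{eq:type}, and \eqref{eq:online}. The dual has $O(TKm)$ variables. Apart from nonnegativity, its constraints are, for all $t,k,S$,
\[
u_{t,k}\ \ge\ v_{t,k}(S)-\sum_{i\in S}\pi_{t,k,i},
\qquad\text{where}\quad
\pi_{t,k,i}:=\alpha_i+\beta_{t,k,i}+\sum_{s>t}\sum_{k'}p_{s,k'}\,\beta_{s,k',i}.
\]
To separate, first check that the multipliers are nonnegative. Then, for each $(t,k)$, one demand query at the prices $(\pi_{t,k,i})_{i\in[m]}$ finds the set $S$ with the largest right-hand side, and one value query tests that constraint. Applying the ellipsoid method to this dual yields the required solution of $\lpon$.
\end{proof}

\end{document}
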